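# The complete list of closed-form stationary cylindrical electro-vacuum solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary cylindrical solutions of the $D=4$ Einstein–Maxwell equations are studied with all components of the metric and of the invariant electromagnetic field allowed. They are classified by an integer $n=0,1,2,3$. For $\Lambda=0$, all solutions with $n\le2$ are given by elementary functions, elliptic functions or a third Painlevé transcendent. We prove that no solution of the generic class $n=3$ can be built, as a function of the harmonic radial coordinate, from solutions of first-order, linear and Painlevé equations. This yields the complete list of closed-form solutions. We also prove that every stationary end of a solution with $n=3$ is a non-oscillatory curvature singularity.

**Keywords:** electro-vacuum, cylindrical symmetry, rotation, exact solutions, Painlevé equations, Toda system.

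## 1 Introduction

With enough symmetry the Einstein–Maxwell equations become ordinary differential equations, and one may ask for all their exact solutions. Spherical symmetry leads to the Reissner–Nordström and Bertotti–Robinson metrics. Cylindrical symmetry is harder, because the source may also rotate and carry currents.

Many cylindrical solutions are known [1, 2]. They include the vacuum metrics of Levi-Civita and Lewis, the static fields of Bonnor and Raychaudhuri, and the null field of Datta and Raychaudhuri [3]. Further solutions are due to Chitre, Güven and Nutku [4], and to Islam, Van den Bergh and Wils [5, 6]. Block-diagonal metrics were studied systematically in [6–8], and the third Painlevé equation already occurs in this literature.

Čermák [9] considered the Weyl–Lewis–Papapetrou metric with potentials $A_t,A_\varphi$. He found one common form for the solutions whose integration constants obey an additional condition. He left open the removal of that condition and the inclusion of $A_z$.

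Here we drop these restrictions, and also the block-diagonal form of the metric. For $\Lambda=0$ we obtain three results.

- Every solution is either given explicitly, up to quadratures and one Painlevé transcendent, or belongs to a generic class governed by a Toda system (Section 5).
- No solution of the generic class has a closed form, even if all Painlevé transcendents are admitted. The list of closed-form solutions is therefore complete (Section 6).
- The stationary ends of the generic solutions are of at most two types, both singular (Section 7).

To our knowledge the last two results are new. We claim no priority for the individual metrics of Section 5, which are derived because the completeness proof needs all of them.

The Toda form in a triangular frame is familiar from cosmology [10]. Hyperbolic Toda systems are known to fail the Painlevé test [11], but this does not exclude particular exact solutions. Our descent through differential fields follows the idea of Nishioka and Umemura [12, 13].

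## 2 Einstein–Maxwell field equations

We use the signature $(-,+,+,+)$ and geometrized units:

$$R_{\alpha\beta}=\Lambda g_{\alpha\beta}+2F_{\alpha\gamma}F_\beta{}^{\gamma}-\tfrac12g_{\alpha\beta}F_{\gamma\delta}F^{\gamma\delta},\qquad dF=0,\qquad d{*F}=0. \tag{2.1}$$

A constant duality rotation of $F$ does not change the metric. We identify fields related by such a rotation.

## 3 Formulation of the problem

We assume three commuting Killing vectors $\partial_t,\partial_\varphi,\partial_z$ which preserve $F$ and have timelike three-dimensional orbits. We ignore the periodicity of $\varphi$, so $x^1,x^2,x^3$ may be any independent linear combinations of $t,\varphi,z$. Reparametrizing the Gaussian normal coordinate gives

$$ds^2=V^2d\tau^2+g_{ab}(\tau)\,dx^adx^b,\qquad V^2=-L^2\det g, \tag{3.1}$$

where $g$ is Lorentzian and $L>0$ is a constant. A dot denotes $d/d\tau$.

The function $\tau$ is harmonic, which fixes it up to an affine change. In the Weyl coordinates of [9] it is $\ln r$.

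To define a closed form, consider chains $\mathbb C=k_0\subset k_1\subset\dots\subset k_N$ of fields of meromorphic functions of $\tau$ on some domain, each closed under differentiation. We use three kinds of step.

- **(a)** $k_{j+1}$ has transcendence degree at most one over $k_j$. This covers algebraic operations, quadratures, exponentials, elliptic functions and solutions of any first-order algebraic differential equation over $k_j$.
- **(b)** $k_{j+1}$ is generated by a fundamental matrix of a linear system over $k_j$. This covers Bessel, hypergeometric, Heun and similar functions.
- **(c)** $k_{j+1}=k_j(y(x),y'(x))$, where $x\in k_j$ is not constant and $y$ solves one of the Painlevé equations, with any parameters.

A function has a *closed form* if it lies in a chain with steps (a) and (b). It is of *Painlevé class* if it lies in a chain in which (c) is also allowed. The same terms apply to a solution when all $g_{ab}$ lie in such a chain.

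Chains can be composed. A closed form in another coordinate $x$ is therefore included whenever $x(\tau)$ has a closed form. Examples are $x=e^\tau$ and any $x$ for which $d\tau/dx$ is algebraic in $x$.

## 4 Equations of motion

### 4.1 Maxwell equations

An invariant field can be written as

$$F=\dot A_a\,d\tau\wedge dx^a+\tfrac12\epsilon_{abc}\,\tilde q^{\,c}\,dx^a\wedge dx^b .$$

The Maxwell equations state that $\tilde q^a$ and $q^a=g^{ab}\dot A_b$ are constant. Since $R_{\tau a}=0$ for the metric (3.1), the mixed Einstein equations require $q$ and $\tilde q$ to be parallel. A duality rotation rotates the pair $(q/L,\tilde q)$, so we can set $\tilde q=0$. Then

$$F=dA,\qquad \dot A=g(q,\cdot),\qquad F_{\alpha\beta}F^{\alpha\beta}=\frac{2m}{V^2},\qquad m\equiv g(q,q). \tag{4.1}$$

### 4.2 Einstein equations

Let $K=\frac12g^{-1}\dot g$ and $\theta=\operatorname{tr}K=\dot V/V$. The operator $K$ is symmetric with respect to $g$. For the metric (3.1),

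$$R^a{}_b=-\dot K^a{}_b/V^2,\qquad 2G_{\tau\tau}=\theta^2-\operatorname{tr}K^2 .$$

The remaining equations are therefore

$$\dot K=(m-\Lambda V^2)I-2\,q\otimes\dot A, \tag{4.2}$$

$$\theta^2-\operatorname{tr}K^2=2m-2\Lambda V^2 . \tag{4.3}$$

Their solutions are analytic in $\tau$, and (4.2) preserves the constraint (4.3).

### 4.3 Rank of a solution

By (4.2), $K$ differs from a constant matrix $J$ by a multiple of $I$ and by $-2q\otimes A$. Both terms preserve every subspace containing $q$. Put $q_j=J^{j-1}q$. Then the spaces

$$W_j=\operatorname{span}(q,Kq,\dots,K^{j-1}q)=\operatorname{span}(q_1,\dots,q_j)$$

do not depend on $\tau$, and $Kq_j-q_{j+1}\in W_j$. We call $n=\dim W_3$ the *rank* of the solution.

Generic initial data have $n=3$. If $g$ is block-diagonal, the off-diagonal part of (4.2) forces $q$ into one block, so $n\le2$.

If $W_n$ is not null, its orthogonal complement is also independent of $\tau$. Indeed, for a constant vector $y$ the functions $g(v,y)$, $v\in W_n$, obey the closed linear system $\frac{d}{d\tau}g(v,y)=2g(Kv,y)$.

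Let $\Delta_j$ be the Gram determinant of $q_1,\dots,q_j$, so that $\Delta_1=m$. There are two degenerate cases.

- **$q\neq0$ and $m\equiv0$.** Then $\dot m=2g(q,Kq)=0$ and $\ddot m=4g(Kq,Kq)=0$. Orthogonal null vectors are parallel, so $n=1$.
- **$n\ge2$ and $\Delta_2\equiv0$.** The vector $u=Kq-(\dot m/2m)q$ is null, $W_2=u^\perp$ and $\dot u\in W_1$. Differentiating $g(u,q)=0$ gives $\dot u=0$. Differentiating $g(u,u)=0$ gives $Ku\in W_2$, so $n=2$.

We call the other solutions with $n\ge2$ *regular*. For them, away from the isolated zeros of $\Delta_1\Delta_2$, there are orthogonal vectors $u_j\in q_j+W_{j-1}$, $j\le n$. If $n=2$, we add a constant vector $u_3\perp W_2$. Put

$$h_j=g(u_j,u_j),\qquad w_0=h_1=m,\qquad w_1=\frac{h_2}{h_1},\qquad w_2=(n-2)\frac{h_3}{h_2}.$$

Since $K$ is symmetric, its matrix in this frame has the form

$$T=\begin{pmatrix}p_1&w_1&0\\1&p_2&w_2\\0&n-2&p_3\end{pmatrix}.$$

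Differentiating $g(u_i,u_j)=h_j\delta_{ij}$ and using $\dot u_j\in W_{j-1}$ gives

$$\dot h_j=2p_jh_j,\qquad \dot u_2=-2w_1u_1,\qquad \dot u_3=-2w_2u_2. \tag{4.4}$$

The matrix of $\dot K$ is then $\dot T-[T,N]$, where the only non-zero entries of $N$ are $N_{12}=-2w_1$ and $N_{23}=-2w_2$. Its off-diagonal entries vanish by (4.4). Equations (4.2) and (4.3) thus reduce to the Toda system

$$\begin{aligned}\dot p_1&=2w_1-w_0-\Lambda V^2,\\ \dot p_2&=2w_2-2w_1+w_0-\Lambda V^2,\\ \dot p_3&=w_0-2w_2-\Lambda V^2,\end{aligned} \tag{4.5}$$

$$p_1p_2+p_1p_3+p_2p_3=w_0+w_1+w_2-\Lambda V^2. \tag{4.6}$$

## 5 Exact solutions with $\Lambda=0$

From now on $\Lambda=0$. Then $\dot\theta=m$, and $L$ in (3.1) is arbitrary.

### 5.1 Solutions of rank zero and one

**Vacuum, $n=0$.** Here $K=J$ is constant, so

$$g=g_0e^{2\tau J},\qquad (\operatorname{tr}J)^2=\operatorname{tr}J^2, \tag{5.1}$$

with $J$ symmetric with respect to $g_0$. This contains the Levi-Civita and Lewis metrics.

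**Non-null field, $n=1$.** Take $q=\partial_1$ and write $m=\varepsilon/f^2$ with $\varepsilon=\pm1$. Then $Kq=pq$ with $p=-\dot f/f$. Equation (4.2) gives $\dot p=-m$, and $K=B-pI$ on $q^\perp$ with $B$ constant. The constraint becomes $\det B=p^2+m$. Hence

$$g=\frac{\varepsilon}{f^2}(dx^1)^2+f^2\gamma_0e^{2\tau B},\qquad A=\frac{\dot f}{f}\,dx^1, \tag{5.2}$$

$$\ddot f=f\det B,\qquad \dot f^2=f^2\det B-\varepsilon .$$

Here $\gamma_0$ is a constant metric on $q^\perp$ and $B$ is symmetric with respect to it. Positive, zero and negative $\det B$ give the three forms of $f$ in [9].

**Null field, $n=1$.** Now $\dot Kq=0$, so $Kq=\lambda q$ with $\lambda$ constant. Put $g_0=g(0)$, $J=K(0)$ and $\eta=g_0(q,\cdot)$. Then $A=\phi\,\eta$ with $\phi=(e^{2\lambda\tau}-1)/2\lambda$, and

$$\dot g=2gJ-4\phi\, e^{2\lambda\tau}\,\eta\otimes\eta .$$

The solution is

$$g=g_0e^{2\tau J}-\frac{e^{2\lambda\tau}\left(e^{2\lambda\tau}-1-2\lambda\tau\right)}{\lambda^2}\;\eta\otimes\eta, \tag{5.3}$$

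with the limit understood for $\lambda=0$. The constraint is that of (5.1). This class contains the Datta–Raychaudhuri field.

### 5.2 Solutions of rank two with a null plane

Let $\Delta_2\equiv0$, and take $\partial_1=q$, $\partial_2=u$. Then

$$g=m(dx^1+a\,dx^3)^2+M(2dx^2+Q\,dx^3)\,dx^3,\qquad m>0. \tag{5.4}$$

The definition of $u$ gives $m\dot a=2M$. With $p=\dot m/2m$ and $P=\dot M/2M$, the matrix of $K$ in the coordinate basis is

$$\begin{pmatrix}p&0&\frac12\dot a+a(p-P)\\1&P&\frac12\dot Q+a\\0&0&P\end{pmatrix}.$$

The field equations reduce to $\dot p=-m$, $\dot P=m$, $\ddot Q=-2\dot a$ and $(p+P)^2=p^2+m$. After an affine change of $\tau$ and a rescaling of the $x^a$,

$$m=\cosh^{-2}\tau,\qquad M=e^{2\tau}\cosh^2\tau,\qquad \dot a=2e^{2\tau}\cosh^4\tau,\qquad \ddot Q=-2\dot a. \tag{5.5}$$

This is a Melvin universe carrying a wave, of the kind studied in [14].

### 5.3 General form of the regular solutions

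By (4.4), the coframe dual to $u_j$ obeys $\dot\omega^1=2w_1\omega^2$, $\dot\omega^2=2w_2\omega^3$ and $\dot\omega^3=0$. Define

$$a=p_1+\theta,\qquad b=p_1+p_2,\qquad c=ab-b^2-w_2 .$$

Equations (4.4) and (4.5) give $\dot a=2w_1$, $\dot b=2w_2$ and $\dot w_2=(a-2b)\dot b$. Hence $\dot c=2w_1b$, and in suitable coordinates

$$g=h_1(dx^1+a\,dx^2+c\,dx^3)^2+h_2(dx^2+b\,dx^3)^2+h_3(dx^3)^2, \tag{5.6}$$

$$A=\theta\,dx^1+\tfrac12(w_0+\theta^2)\,dx^2-\tfrac12\det(T-\theta I)\,dx^3. \tag{5.7}$$

Differentiating (5.7) gives $\dot A=w_0\omega^1$, as required. For the last component we use $\frac d{d\tau}(K-\theta I)=-2q\otimes\dot A$ and the fact that $c$ is the $(1,1)$ cofactor of $T-\theta I$.

Conversely, every solution of (4.4)–(4.6) with exactly one negative $h_j$ gives an electro-vacuum space-time by these formulas.

### 5.4 Regular solutions of rank two

Here $w_2=0$, so $b$ is constant and $\Delta_2=h_1h_2=\sigma e^{2b\tau}$ with a constant $\sigma\ne0$. A linear change of coordinates makes (5.6) block-diagonal. The first equation of (4.5) reads

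$$\frac{d^2}{d\tau^2}\ln m=\frac{4\sigma e^{2b\tau}}{m^2}-2m. \tag{5.8}$$

**The case $b=0$.** The constraint gives $\dot m^2=-4m^3-4\sigma$. A positive $\sigma$ would require $m>0$, which is incompatible with this equation. So $\sigma<0$, and in terms of Weierstrass functions

$$m=-\wp(\tau;0,4\sigma),\qquad p_3=\zeta(\tau;0,4\sigma)+\text{const}. \tag{5.9}$$

**The case $b\ne0$.** Rescale $\tau$ so that $b=1$, and put $r=e^\tau$. The substitution $m=x\,y(x)$, $x=\sqrt r$, turns (5.8) into the third Painlevé equation of type $D_7$,

$$y''=\frac{y'^2}{y}-\frac{y'}{x}-\frac{8y^2}{x}+\frac{16\sigma}{y}. \tag{5.10}$$

The constraint gives $p_3=m+\sigma r^2/m^2-p_1p_2$, and $\dot p_3=m$ then follows from (5.8).

In both cases $p_1=\dot m/2m$, $p_2=b-p_1$, $h_2=\Delta_2/m$ and $\ln|h_3|=2\int p_3\,d\tau$.

The particular solution $m=(2\sigma)^{1/3}r^{2/3}$ gives

$$ds^2=r^{-4/9}e^{9m/2}\left[\ell^2dr^2-\operatorname{sgn}\sigma\,(dx^3)^2\right]+m\left(dx^1+\tfrac32m\,dx^2\right)^2+\tfrac12m^2(dx^2)^2, \tag{5.11}$$

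with $\ell$ constant. This is the Islam–Van den Bergh–Wils metric for $\sigma<0$ and the Chitre–Güven–Nutku metric for $\sigma>0$.

The condition $\gamma_1C_1+\gamma_2C_2=0$ imposed in [9] says that the direction of $g(q,\cdot)$ is constant, that is, $n\le1$. The rest of the problem posed there for $\Lambda=0$ is solved by (5.9) and (5.10) with $\sigma<0$.

## 6 Completeness of the list

The solutions (5.1)–(5.5), (5.9) and (5.11) have closed forms. We now show that there are no others.

**Theorem 1.** *Let $\Lambda=0$.*

1. *For every solution of rank three, the function $\det g$ is not of Painlevé class.*
2. *A regular solution of rank two with $b\ne0$ has a closed form only if it is (5.11).*

The idea for part 1 is that $\det g$ can have no poles as a function of the quantities introduced in the last step of a chain. That step can therefore be removed.

### 6.1 Local expansions

Let $\mathcal K$ be an algebraically closed differential field and $\mathcal E$ a finitely generated differential extension. Let $\operatorname{ord}$ be a discrete valuation of $\mathcal E$ which is trivial on $\mathcal K$.

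- We call it *fixed* if $\operatorname{ord}\dot f\ge\operatorname{ord}f$ for all $f\in\mathcal E$.
- We call it *movable* if $\mathcal E$ embeds differentially in the Puiseux series in a variable $s$ with $\dot s=1$, so that $\operatorname{ord}$, suitably normalized, is the order in $s$. The coefficients lie in a differential field, and the series are differentiated term by term.

Write $(\ln f)^{\cdot\cdot}$ for the derivative of $\dot f/f$. In the two cases, respectively,

$$\operatorname{ord}\,(\ln f)^{\cdot\cdot}\ge0,\qquad\qquad (\ln f)^{\cdot\cdot}=-\frac{\operatorname{ord}f}{s^2}+\text{higher terms}. \tag{6.1}$$

In the following two situations every valuation is fixed or movable.

**Curves.** Let $\mathcal E$ have transcendence degree one over $\mathcal K$. A local parameter $t$ gives $\mathcal E\subset\mathcal K((t))$. If $\operatorname{ord}\dot t\ge1$, the valuation is fixed.

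Otherwise $\operatorname{ord}\dot t=1-l$ with $l\ge1$. We solve $\dot s=1$ by a series $s=\sum_{k\ge l}s_kt^k$. This is possible recursively, because $s_k$ first enters $\dot s$ at order $k-l$, with a non-zero factor. Then $s^{1/l}$ is a local parameter, and the valuation is movable.

**Surfaces.** Let $S$ be a smooth surface over $\mathcal K$ whose local rings are preserved by differentiation, and let $\mathcal E$ be a finite extension of $\mathcal K(S)$. Consider a valuation lying over an irreducible curve $\Gamma\subset S$, with local ring $\mathcal O$ and local equation $t=0$.

If $\dot t$ is a unit of $\mathcal O$, the Taylor map $f\mapsto\sum_i f^{(i)}|_\Gamma\,s^i/i!$ identifies the completion of $\mathcal O$ with $\mathcal K(\Gamma)[[s]]$. It turns differentiation into $d/ds$. Finite extensions embed in Puiseux series, so the valuation is movable.

If $\dot t\in t\mathcal O$, then $\operatorname{ord}\dot f\ge\operatorname{ord}f$ on $\mathcal K(S)$ and on its completion. This inequality survives an unramified extension and the adjunction of a root of $t$. Every finite extension of the completion lies in one obtained in this way, so the valuation is fixed.

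### 6.2 Solutions of rank three

We have $\Delta_1=w_0$, $\Delta_2=w_0^2w_1$ and $\Delta_3=w_0^3w_1^2w_2$. The last of these is a constant multiple of $\det g$. Equations (4.5) become

$$(\ln\Delta_1)^{\cdot\cdot}=4w_1-2w_0,\qquad(\ln\Delta_2)^{\cdot\cdot}=4w_2,\qquad(\ln\Delta_3)^{\cdot\cdot}=2w_0, \tag{6.2}$$

or equivalently

$$\begin{aligned}(\ln w_0)^{\cdot\cdot}&=-2w_0+4w_1,\\(\ln w_1)^{\cdot\cdot}&=4w_0-8w_1+4w_2,\\(\ln w_2)^{\cdot\cdot}&=4w_1-8w_2.\end{aligned} \tag{6.3}$$

The differential field generated by $\Delta_3$ is thus the field generated by the $w_i$ and $p_j$. We claim that

$$\operatorname{ord}\Delta_3\ge0\quad\text{for every fixed or movable valuation.} \tag{6.4}$$

For a fixed valuation, (6.1) and (6.2) give $\operatorname{ord}w_i\ge0$ for all $i$, which proves the claim.

For a movable valuation, suppose that $d=\operatorname{ord}\Delta_3<0$. The third equation of (6.2) gives $2w_0=-d\,s^{-2}+\dots$. The first then gives $4w_1=(2-d)s^{-2}+\dots$, so $\operatorname{ord}\Delta_2=-6$. The second gives $4w_2=6s^{-2}+\dots$. Hence $d=-12$ and

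$$w_i=\frac{\alpha_i}{s^2}\,e^{\psi_i},\qquad(\alpha_0,\alpha_1,\alpha_2)=\left(6,\tfrac72,\tfrac32\right),$$

where the series $\psi_i$ have positive order.

Suppose that the vector $\psi$ is not zero, and let $\beta s^k$ be its leading term, with $k>0$ rational. The terms of order $k-2$ in (6.3) give

$$k(k-1)\,\beta=\begin{pmatrix}-12&14&0\\24&-28&6\\0&14&-12\end{pmatrix}\beta .$$

The eigenvalues are $2,-12,-42$, with eigenvectors $(1,1,1)$, $(1,0,-4)$, $(7,-15,7)$. Since $k(k-1)\ge-\frac14$, we must have $k=2$ and $\beta=\beta_0(1,1,1)$. Then $p_j=j(-s^{-1}+\beta_0s)+\dots$, and up to terms of positive order the constraint (4.6) reads

$$11(s^{-2}-2\beta_0)=11(s^{-2}+\beta_0).$$

So $\beta_0=0$, a contradiction.

It follows that $\psi=0$, and the functions $w_0,w_1,w_2$ are in the constant ratio $12:7:3$. The signs of $(h_1,h_2,h_3)$ are then $(+,+,+)$ or $(-,+,-)$. Neither is allowed by the signature of $g$. This proves (6.4).

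Now suppose that $\Delta_3$ is algebraic over $k_{j+1}$. We show that it lies in the algebraic closure $\mathcal K$ of $k_j$.

**Step (a).** Otherwise $\Delta_3$ and its derivatives generate the function field of a curve over $\mathcal K$. A non-constant function on a complete curve has a pole, contrary to (6.4).

**Step (b).** The extension is a Picard–Vessiot extension, with a linear algebraic Galois group $G$ [15]. Let $H\subset G$ be a closed connected subgroup of dimension one. The field $k_{j+1}$ has transcendence degree one over the fixed field of $H$. By step (a), $\Delta_3$ is algebraic over that fixed field.

The coefficients of the minimal polynomial of $\Delta_3$ over $k_{j+1}$ therefore have finite $H$-orbits, and so are fixed by $H$. The subgroups $H$ generate the identity component of $G$. Hence these coefficients, and $\Delta_3$ itself, are algebraic over $k_j$.

**Step (c).** If $y(x)$ and $y'(x)$ are algebraically dependent over $k_j$, step (a) applies. Otherwise we use the following known facts.

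- Each Painlevé equation (I, II, III of types $D_6,D_7,D_8$, IV, V, VI) extends to a regular vector field on an algebraic family of smooth surfaces $S_x$. These are the spaces of initial conditions, and they are birational to the $(y,y')$-plane [16–18].
- These surfaces are of non-fibered type, so every regular algebraic function on $S_x$ is constant [18, Proposition 1.3].

The remaining degenerate parameter values reduce to these equations or to quadratures.

Thus $\mathcal K(y,y')$ is the function field of a surface $S$ of the kind considered in Section 6.1. Its only regular functions are the elements of $\mathcal K$, since any other would specialize to a non-constant regular function on some $S_x$.

By (6.4), $\Delta_3$ is integral over the local ring of every curve in $S$. The coefficients of its minimal polynomial therefore have no poles on $S$. They lie in $\mathcal K$, and so does $\Delta_3$.

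Descending through the whole chain, we find that $\Delta_3$ is constant. Then (6.2) gives $m\equiv0$, which is impossible for $n=3$. This proves part 1.

### 6.3 Solutions of rank two

Part 2 corresponds to the known classification of classical solutions of (5.10) [19]. We give a short proof adapted to our definition.

Set $b=1$ and adjoin $r$ to every field of the chain. Suppose that $m\notin\mathcal K$ generates, with $\dot m$, the function field of a curve over $\mathcal K\ni r$. On this curve consider the differential

$$\Omega=\frac{\dot m}{m}\,\frac{dm}{m},$$

where $d$ is $\mathcal K$-linear.

At a fixed valuation, (5.8) and (6.1) force $\operatorname{ord}m=0$, so $\Omega$ is regular. At a movable valuation write $m=m_0s^de^\psi$, where $m_0\in\mathcal K$ and $\psi$ has order $k>0$ (with $k=\infty$ if $\psi=0$). The leading terms of (5.8) leave three possibilities.

- **$d=0$.** The right side of (5.8) has no pole, so $k\ge1$ and $\Omega$ is regular.
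- **$d=-2$ and $m_0=-1$.** If $k\le1$, the terms of order $k-2$ would give $k(k-1)=2$. So $k>1$, and $\Omega=(4s^{-2}+o(s^{-1}))\,ds$ has no residue.
- **$d=1$ and $m_0^2=-4\sigma r^2$.** Again $k>1$, for the same reason. Since $\dot m_0/m_0=1$, we get $\Omega=(s^{-2}+s^{-1}+o(s^{-1}))\,ds$. The residue is a positive integer.

The residues add up to zero, so $m$ has no zeros on the curve. This contradicts $m\notin\mathcal K$. Steps (a) can therefore be removed, and steps (b) reduce to them as before.

A closed-form $m$ is thus algebraic in $r$. At $r=\infty$ the left side of (5.8) is then bounded, which forces $m^3/(2\sigma r^2)\to1$. Write $m=m_*e^\psi$ with $m_*^3=2\sigma r^2$ and $\psi\to0$. Then

$$\ddot\psi=2m_*\left(e^{-2\psi}-e^{\psi}\right).$$

If the Puiseux series $\psi$ were not zero, the left side would be $O(\psi)$, while the right side is asymptotic to $-6m_*\psi$. Hence $m=m_*$, which completes the proof of Theorem 1.

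## 7 Singularities of the generic solutions

Although the solutions of rank three have no closed form, their ends can be described. Let $(\tau_-,\tau_+)$ be the maximal interval of existence of (4.2). It suffices to treat $\tau_+$, because $\tau$ can be reversed.

**Theorem 2.** *Let $\Lambda=0$ and $n=3$. Suppose that some Killing vector $\xi=\xi^a\partial_a$, with constant $\xi^a$, is timelike for all $\tau$ near $\tau_+$. Then $m<0$ near $\tau_+$, and one of the following holds.*

1. *$\tau_+<\infty$. With $s=\tau_+-\tau$, we have $h_1=-s^{-2}+O(1)$, the ratios $h_2/s^2$ and $h_3/s^2$ have positive limits, and $a,b,c$ converge.*
2. *$\tau_+=\infty$, the function $b$ has a positive limit, and $m^3/(2\Delta_2)\to1$.*

*In both cases the end lies at finite proper distance and $R_{\alpha\beta}R^{\alpha\beta}\to\infty$.*

The first type has the exponents of the Reissner–Nordström singularity. The second has the behaviour of (5.11) with $\sigma<0$ as $r\to\infty$.

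### 7.1 Changes of sign

Between the zeros of $\Delta_1\Delta_2$, exactly one of $h_1,h_2,h_3$ is negative. We accordingly speak of intervals of type I, II or III. From (6.2),

$$\Delta_1\ddot\Delta_1-\dot\Delta_1^2=4\Delta_2-2\Delta_1^3,\qquad\Delta_2\ddot\Delta_2-\dot\Delta_2^2=4\Delta_1\Delta_3,\qquad\Delta_3<0 .$$

A zero of $\Delta_1$ alone is therefore simple and separates types I and II. A zero of $\Delta_2$ alone is simple and separates types II and III. At a common zero, $Kq$ is orthogonal but not parallel to the null vector $q$. Then $\ddot\Delta_1=4g(Kq,Kq)>0$, and both sides are of type II.

We show that there are no zeros close to $\tau_+$. Put $X_j=\omega^j(\xi)$, and choose the sign of $\xi$ so that $\xi^3\ge0$. Then

$$X_1=\frac{g(q,\xi)}{m},\qquad X_2=\xi^2+b\,\xi^3,\qquad\dot X_1=2w_1X_2,\qquad\dot X_2=2w_2\xi^3 .$$

Since $\xi$ is timelike, $X_1\ne0$ in type I and $X_2\ne0$ in type II. We make two observations.

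- At a zero of $\Delta_2$ the plane $W_2$ is null, so $\xi^3>0$. Since $b=\dot\Delta_2/2\Delta_2$, the function $X_2$ tends to $-\infty$ on the left of the zero and to $+\infty$ on the right.
- At a simple zero $\tau_0$ of $m$ we have $g(q,\xi)\ne0$ and $w_1\sim-\frac14(\tau-\tau_0)^{-2}$. Hence $X_2(\tau_0)\neq0$ and $X_1\sim\frac12X_2(\tau_0)/(\tau-\tau_0)$. In type I, $X_1$ keeps its sign and $X_2$ does not decrease. An interval of type I bounded by two zeros is therefore entered with $X_2<0$ and left with $X_2>0$.

If zeros accumulated at $\tau_+$, these observations would give an interval of type II with $X_2>0$. It cannot end at a zero of $\Delta_2$. So it leads into type I with $X_2>0$, and that interval is never left. This is a contradiction, and the type is constant near $\tau_+$.

### 7.2 Forbidden types

We need three elementary facts.

**(A)** *If $\tau_+<\infty$, then $m$ is unbounded.* For a suitable constant $J$ we have $K=J+\theta I-2q\otimes A$, and so

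$$\ddot A=2\dot A(J+\theta I)-4mA .$$

A bound on $m$ would bound $\theta$, $A$, $K$, $g$ and $g^{-1}$ in turn, and the solution would extend.

**(B)** *If $\ddot z\ge\kappa e^{\kappa'z}$ on a half-line $[\tau_0,\infty)$, with $\kappa,\kappa'>0$, then $\ddot z$ is integrable.* Indeed, $\dot z$ must stay negative, since otherwise $z$ blows up at finite $\tau$.

**(C)** *If all $w_i$ are integrable on $[\tau_0,\infty)$, then $w_i\to0$ and $b\to0$.* By (4.5) the $p_j$ converge, so the $\dot w_i$ are integrable and $w_i\to0$. The logarithmic derivatives of the $w_i$ have non-positive limits, so in the limit $0\ge p_1\ge p_2\ge p_3$. The constraint then forces $p_1=p_2=0$ in the limit.

Suppose that the final type is II or III. In type II, $\ln m$ is concave. In type III, $b$ decreases, and the sum of non-negative terms $E=p_1^2+w_0+w_1$ obeys $\dot E=2bw_1$. In both cases $m$ is bounded on finite intervals, so $\tau_+=\infty$ by (A).

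In type II, (6.3) gives

$$(\ln|w_1w_2|)^{\cdot\cdot}=4\left(w_0+|w_1|+|w_2|\right),$$

so all $w_i$ are integrable by (B).

In type III, $(\ln|w_2|)^{\cdot\cdot}=4w_1+8|w_2|$, so $w_1$ and $w_2$ are integrable. So is $w_0$, since otherwise (6.3) would give $\dot w_0/w_0\to-\infty$.

In both types (C) now applies. Since $\dot b=2w_2<0$, the function $b$ is positive. Then $|\Delta_2|=w_0^2|w_1|$ increases, contrary to $w_i\to0$. The final type is therefore I.

### 7.3 Asymptotic behaviour

In type I put $\mu=-w_0>0$ and $\nu=-w_1>0$. Then $w_2>0$, $\mu^2\nu=|\Delta_2|$, and

$$(\ln\mu)^{\cdot\cdot}=2\mu-4\nu,\qquad(\ln\nu)^{\cdot\cdot}=8\nu-4\mu+4w_2,\qquad(\ln w_2)^{\cdot\cdot}=-4\nu-8w_2. \tag{7.1}$$

**The case $\tau_+<\infty$.** Since $\ln w_2$ is concave, $w_2$ is bounded. So $b$ converges and $\Delta_2$ has a non-zero limit.

By (A), $\mu$ is unbounded. Once it is large and increasing, the first equation of (7.1) keeps it increasing. Multiplying that equation by $\dot\mu/\mu$ and integrating gives

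$$(\dot\mu/\mu)^2=4\mu+O(1).$$

Hence $\mu=s^{-2}+O(1)$ and $\theta=-s^{-1}+O(1)$, so $V/s$ has a positive limit. Since $w_1,w_2,b$ are bounded, $a$ and $c$ converge. This is alternative 1.

**The case $\tau_+=\infty$.** By the last equation of (7.1), $w_2$ decays exponentially. So $b$ converges exponentially fast to a limit $b_\infty$.

The functions $\mu,\nu$ cannot both be integrable. Otherwise (C) would give $b_\infty=0$, and $\Delta_2$ would have a non-zero limit although $w_i\to0$.

Put $\chi=\ln(\mu/2\nu)$, and let $\rho$ be the solution of $\ddot\rho=4w_2$ which tends to zero. Then

$$(\chi+\rho)^{\cdot\cdot}=6(\mu-2\nu)$$

has the sign of $\chi$. For any $\delta>0$ and large $\tau$, the function $\chi+\rho$ has no local maximum above $\delta$ and no local minimum below $-\delta$. So either $\chi\to0$, or for some $\delta>0$ we eventually have $\chi\ge\delta$, or eventually $\chi\le-\delta$.

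In the last two cases (B) applies to $\ln\mu$ or to $\ln\nu$, respectively, and makes both $\mu$ and $\nu$ integrable. Hence $\chi\to0$, that is, $m^3/(2\Delta_2)\to1$.

If $b_\infty<0$, then $\mu$ and $\nu$ are again integrable. If $b_\infty=0$, they have positive limits. Then $p_1,p_2\to0$ and $p_3=O(\tau)$, so $bp_3\to0$. This contradicts the constraint

$$p_1p_2+bp_3=w_2-\mu-\nu .$$

Therefore $b_\infty>0$, which is alternative 2. Here $\dot\theta=m\to-\infty$, so $V$ decays faster than exponentially.

In both alternatives $\int V\,d\tau$ converges and $R_{\alpha\beta}R^{\alpha\beta}=4m^2/V^4\to\infty$. This proves Theorem 2.

Alternative 1 occurs for an open set of data. In type I, equations (7.1) preserve the inequalities

$$p_1>0,\qquad p_1>p_2>p_3,\qquad\mu>2\nu+w_2,$$

and make $\mu$ blow up at finite $\tau$. An example satisfying the constraint is $(p_1,p_2,p_3)=(1,0,-10)$ with $(w_0,w_1,w_2)=(-10,-1,1)$.

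## 8 Summary

Up to a duality rotation and a change of coordinates, every solution of the problem of Section 3 with $\Lambda=0$ appears in Table 1.

| Rank | Conditions | Solution | Closed form | Related known solutions |
|---|---|---|---|---|
| 0 | vacuum | (5.1) | yes | Levi-Civita, Lewis |
| 1 | $m\not\equiv0$ | (5.2) | yes | Bonnor, Raychaudhuri, Čermák |
| 1 | $m\equiv0$ | (5.3) | yes | Datta–Raychaudhuri |
| 2 | $\Delta_2\equiv0$ | (5.4), (5.5) | yes | waves on the Melvin universe |
| 2 | regular, $b=0$ | (5.6), (5.9) | yes, elliptic | |
| 2 | regular, $b\ne0$, $m^3\equiv2\Delta_2$ | (5.11) | yes | Chitre–Güven–Nutku, Islam–Van den Bergh–Wils |
| 2 | regular, $b\ne0$, other $m$ | (5.6), (5.10) | no, but of Painlevé class | |
| 3 | generic | (5.6), (4.4)–(4.6) | no, and not of Painlevé class | |

*Table 1. Stationary cylindrical electro-vacuum solutions with $\Lambda=0$. The first six rows contain all closed-form solutions.*

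## 9 Conclusion

The rank decides which functions are needed to write a stationary cylindrical electro-vacuum metric. Ranks zero and one need only elementary functions. Rank two needs at most the third Painlevé transcendent and quadratures. In rank three no combination of the functions of Section 3 gives even one solution.

A stationary end of a solution of rank three is never a regular axis, a horizon or a Levi-Civita region. It also shows none of the oscillations found in magnetic Bianchi I cosmologies [20] and near other timelike singularities [21].

Theorem 1 concerns the harmonic coordinate and coordinates built from it by the steps of Section 3. It makes no claim about other parametrizations. We have not treated ends without a timelike Killing vector, or Maxwell fields which do not inherit the symmetry. For $\Lambda\ne0$ the reduction of Section 4 remains valid, but we have not determined the closed-form solutions.

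## References

1. H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed., Cambridge University Press (2003), Chapter 22.
2. K. A. Bronnikov, N. O. Santos, A. Wang, *Cylindrical systems in general relativity*, arXiv:1901.06561.
3. B. K. Datta, A. K. Raychaudhuri, J. Math. Phys. **9** (1968) 1715.
4. D. M. Chitre, R. Güven, Y. Nutku, J. Math. Phys. **16** (1975) 475.
5. J. N. Islam, *Rotating Fields in General Relativity*, Cambridge University Press (1985).
6. N. Van den Bergh, P. Wils, J. Phys. A **16** (1983) 3843.
7. M. A. H. MacCallum, J. Phys. A **16** (1983) 3853.
8. S. R. Jordan, J. D. McCrea, J. Phys. A **15** (1982) 1807.
9. M. Čermák, *Electro-vacuum cylindrical stationary solutions in general relativity*, arXiv:1307.3044.
10. T. Damour, M. Henneaux, H. Nicolai, Class. Quantum Grav. **20** (2003) R145.
11. R. W. Gebert, T. Inami, S. Mizoguchi, *The Painlevé property, W algebras and Toda field theories associated with hyperbolic Kac–Moody algebras*, arXiv:hep-th/9503176.
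12. K. Nishioka, Nagoya Math. J. **109** (1988) 63.
13. H. Umemura, Nagoya Math. J. **117** (1990) 125.
14. H. Kadlecová, P. Krtouš, Phys. Rev. D **82** (2010) 044041.
15. M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer (2003), Chapter 1.
16. K. Okamoto, Japan. J. Math. **5** (1979) 1.
17. H. Sakai, Commun. Math. Phys. **220** (2001) 165.
18. M.-H. Saito, T. Takebe, H. Terajima, *Deformation of Okamoto–Painlevé pairs and Painlevé equations*, arXiv:math/0006026.
19. Y. Ohyama, H. Kawamuko, H. Sakai, K. Okamoto, J. Math. Sci. Univ. Tokyo **13** (2006) 145.
20. V. G. LeBlanc, Class. Quantum Grav. **14** (1997) 2281.
21. E. Shaghoulian, H. Wang, *Timelike BKL singularities and chaos in AdS/CFT*, arXiv:1601.02599.
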